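\documentclass[11pt,a4paper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\brk}{\operatorname{brk}}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}

\title{\bfseries On the Border Rank of Powers of Quadratic Forms\\ in Any Number of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\normalsize
Let $q_n$ be a nondegenerate complex quadratic form in $n$ variables. The border Waring rank of $q_n^s$ is at least the rank $T=\binom{s+n-1}{n-1}$ of its middle catalecticant. This bound is known to be attained for $n\le 3$. For $n\ge4$ and large $s$, the available upper bound was the generic rank, which is asymptotically $2^{n-1}/n$ times larger. We close this gap in every number of variables by proving that the border rank of $q_n^s$ is at most $T\exp(n^3/3s^2)$. For fixed $n$ it is therefore $T+O(s^{n-3})$, which determines the first two terms of its expansion in $s$. For $n=4$ we prove that it equals $T$ for every $s$. The decompositions are explicit. We first let the linear forms collide at an isotropic point, which separates the required moments into a product of one-variable factors. These moments are then reproduced by a divided difference over two opposite simplices of lattice points. Together with an elementary bound for small exponents, this gives the border rank up to a factor $1+o(1)$ whenever $s/n^{3/2}\to\infty$ or $s/n\to0$, and up to a factor $1+\sqrt n$ in all cases.
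\end{abstract}

\tableofcontents

\section{Introduction}

The decomposition of a form into powers of linear forms goes back to Sylvester \cite{Syl51}. The least number of terms is the Waring rank of the form. The least number needed to approximate it arbitrarily well is its border rank, a notion which arose in the study of matrix multiplication \cite{BCRL79}. Both are known for a generic form by the theorem of Alexander and Hirschowitz \cite{AH95}. For a given form they are in general hard to compute, see \cite{IK99,LT10,Lan12}.

One of the oldest families for which the question is asked is
\begin{equation}
q_n^s=(x_1^2+\dots+x_n^2)^s .
\end{equation}
Its decompositions enter Hilbert's solution of Waring's problem \cite{Hil09}. The real ones with positive coefficients are equivalent to cubature formulas on the sphere, and to isometric embeddings of Euclidean space into $\ell_{2s}^N$ \cite{Rez92,LV93}. The catalecticant matrices of $q_n^s$ have full rank \cite{Rez92}, so that any exact or approximate decomposition has at least
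\begin{equation}\label{eq:T}
T_{n,s}=\binom{s+n-1}{n-1}
\end{equation}
terms. Real positive decompositions of this size correspond to tight spherical designs \cite{DGS77}. For $n\geq3$ there are none as soon as $s\ge6$ \cite{Rez92}.

The complex problem has been studied systematically by Flavi. In \cite{Fla23} he proved, by apolarity, that the border rank of $q_3^s$ is exactly $T_{3,s}$. In \cite{Fla23b} he showed that for fixed $s$ the rank of $q_n^s$ is $n^{s+o(1)}$. In \cite{Fla24} he determined the rank of $q_n^2$ for most $n$, and conjectured that for fixed $n$ the rank of $q_n^s$ exceeds the generic rank when $s$ is large. Flavi, Jelisiejew and Micha{\l}ek \cite{FJM24} obtained upper bounds for border ranks of powers from the smoothability of symmetric powers of algebras. For quadrics these bounds are effective when $n$ is large compared with $s$.

In the opposite regime, where $n\ge4$ is fixed and $s\to\infty$, we know of no earlier asymptotic improvement on the generic rank
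\begin{equation}\label{eq:generic}
\left\lceil\frac1n\binom{2s+n-1}{n-1}\right\rceil\sim\frac{2^{n-1}}{n}\,T_{n,s}.
\end{equation}
The lower and upper bounds thus differ by a factor which is exponential in the number of variables. This leads to the following question: \emph{is the border rank of $q_n^s$ governed by the catalecticant bound, as it is for ternary forms, or by the generic rank?}

We have two goals:
\begin{itemize}
\item To construct explicit border decompositions of $q_n^s$ for all $n$ and $s$.
\item To show that their size meets the catalecticant bound, exactly for $n\le4$ and asymptotically in $s$ for every $n$.
\end{itemize}
The outcome is the two-sided estimate
\begin{equation}\label{eq:main}
T_{n,s}\ \le\ \brk(q_n^s)\ \le\ T_{n,s}\,\min\Big\{\exp\Big(\frac{n^3}{3s^2}\Big),\ 1+\frac sn\Big\},
\end{equation}
together with the identity $\brk(q_4^s)=\binom{s+3}{3}$. The exponential bound is the main result. We do not determine the exact value of the border rank for $n\ge5$.

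The combinatorial ingredient is a version of the integration formulas of Grundmann and M\"oller for the simplex \cite{GM78}. Heo and Xu \cite{HX00} extended these formulas to Jacobi weights and carried them to the sphere by taking square roots of the coordinates. For fixed $n$, the exact decompositions obtained in this way have of order $s^n$ terms. This is one power of $s$ too many, and is eventually worse than the generic rank. Our observation is that the extra power disappears in a border decomposition concentrated at an isotropic point. Near such a point two of the variables only occur through their product, so the simplex formula is needed in one variable fewer. The $2^{n-2}$ choices of square roots are then compensated by the fact that the two simplices have size $s/2$ instead of $s$.

\bigskip
We proceed as follows. Section~\ref{sec:ranks} recalls the notions of rank and the lower bound. In subsection~\ref{ssec:iso} the border rank is reduced to a moment problem. Section~\ref{sec:construction} solves this moment problem, and Theorem~\ref{thm:decomposition} gives the resulting decomposition with its number of terms. In section~\ref{sec:count} this number is compared with $T_{n,s}$: Theorem~\ref{thm:four} treats up to four variables, Theorem~\ref{thm:main} any number of variables, and subsection~\ref{ssec:small} the case of small exponents. Two computations are placed in the appendices.

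\section{Ranks of powers of a quadratic form}
\label{sec:ranks}

\subsection{Rank, border rank and the catalecticant bound}

Throughout, $n\ge2$ and $s\ge1$. Let $F$ be a complex form of degree $2s$ in $n$ variables. Its rank $\rk F$ is the least $N$ such that $F$ is a linear combination of $N$ powers of linear forms. Its border rank $\brk F$ is the least $N$ such that $F$ is a limit of forms of rank at most $N$. Its cactus rank $\crk F$ is the least length of a finite subscheme of $\mathbb P^{n-1}$ whose Veronese image contains $[F]$ in its span \cite{IK99,RS11}. All three are invariant under linear changes of variables, so $q_n$ can be replaced by any nondegenerate quadratic form.

\begin{proposition}[\cite{Syl51,Rez92,IK99}]\label{prop:cat}
One has $\brk(q_n^s)\ge T_{n,s}$ and $\crk(q_n^s)\ge T_{n,s}$.
\end{proposition}

\begin{proof}
Consider the bilinear form $(g,h)\mapsto g(\partial)h(\partial)F$ on the forms of degree $s$, a space of dimension $T_{n,s}$. If $F$ lies in the span of a scheme of length $N$, this bilinear form factors through restriction to the scheme. It then has rank at most $N$, and this property passes to limits.

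By rotation invariance, $q_n^s(x)=c\int_{S^{n-1}}(a\cdot x)^{2s}\,d\sigma(a)$ with $c>0$. For $F=q_n^s$ the bilinear form is therefore $c\,(2s)!\int gh\,d\sigma$. It is positive definite on real forms, so its rank is $T_{n,s}$.
\end{proof}

\subsection{On the moments at an isotropic point}
\label{ssec:iso}

Set $m=n-2$ and take the quadratic form
\begin{equation}
q=xy+z_1^2+\dots+z_m^2 .
\end{equation}
We write $(c)_j=c(c+1)\cdots(c+j-1)$ and $\ff{c}{j}=c(c-1)\cdots(c-j+1)$. For multi-indices, powers and factorials of all kinds are the products over the components.

Let $R=\C[a_1,\dots,a_m,b]$, graded by giving weight $1$ to each $a_i$ and weight $2$ to $b$. Define a linear functional $L$ on $R$ by
\begin{equation}\label{eq:L}
L\big(a^{2\nu}b^{j}\big)=j!\,\prod_{i=1}^m\big(\tfrac12\big)_{\nu_i}
\qquad\text{for } \nu\in\N^m,\quad j+|\nu|=s,
\end{equation}
and by $L=0$ on all other monomials. In particular $L$ vanishes in every weight different from $2s$.

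\begin{lemma}\label{lem:L}
Applying $L$ to the variables $a,b$, one has
\begin{equation}\label{eq:Lq}
L\Big((x+2\,a\cdot z+b\,y)^{2s}\Big)=\frac{(2s)!}{s!}\,q^s .
\end{equation}
\end{lemma}

\begin{proof}
For $j+|\nu|=s$, the coefficient of $a^{2\nu}b^j$ in the power is
\begin{equation}
\frac{(2s)!\,4^{|\nu|}}{j!\,j!\,(2\nu)!}\;x^jy^jz^{2\nu}.
\end{equation}
Since $4^{\nu_i}(\frac12)_{\nu_i}=(2\nu_i)!/\nu_i!$, the left side of \eqref{eq:Lq} equals $(2s)!\sum (xy)^jz^{2\nu}/(j!\,\nu!)$. The multinomial theorem gives the result.
\end{proof}

By a \emph{discrete measure} we mean a finite linear combination of point masses, with complex coefficients and complex points.

\begin{lemma}\label{lem:criterion}
Let $\omega=\sum_{p=1}^N w_p\,\delta_{(a_p,b_p)}$ be a discrete measure on $\C^m\times\C$ which agrees with $L$ on all polynomials of weight at most $2s$. Then
\begin{equation}\label{eq:limit}
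q^s=\frac{s!}{(2s)!}\,\lim_{\varepsilon\to0}\ \varepsilon^{-2s}\sum_{p=1}^N w_p\,\big(x+2\varepsilon\,a_p\cdot z+\varepsilon^2b_p\,y\big)^{2s},
\end{equation}
and so $\brk(q^s)\le N$.
\end{lemma}

\begin{proof}
In $(x+2\varepsilon\,a\cdot z+\varepsilon^2by)^{2s}$, the coefficient of $\varepsilon^d$ is the part of weight $d$ of $(x+2\,a\cdot z+by)^{2s}$. Its integral against $\omega$ vanishes for $d<2s$, and is given by \eqref{eq:Lq} for $d=2s$.
\end{proof}

The next statement is not needed for our main results, but it explains why an isotropic point is the right place to look. It is the local construction of Bernardi and Ranestad \cite{BR13} with weights. For $n=3$, an apolar scheme of this length is the basis of the proof in \cite{Fla23}.

\begin{proposition}\label{prop:cactus}
For all $n$ and $s$, one has $\crk(q_n^s)=T_{n,s}$.
\end{proposition}

\begin{proof}
Let $J=\{g\in R: L(gR)=0\}$, which is a graded ideal. By Lemma~\ref{lem:L}, $q^s$ lies in the span of $\operatorname{Spec}R/J$. The functional $L$ pairs the parts of weights $d$ and $2s-d$ of $R/J$ perfectly. Writing $[u^p]$ for the coefficient of $u^p$, we get
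\begin{equation}
\dim R/J\le\sum_{d\le s}\dim R_d+\sum_{d\le s-1}\dim R_d
=[u^s]\,\frac{1+u}{(1-u)^{m+1}(1-u^2)}=T_{n,s}.
\end{equation}
Proposition~\ref{prop:cat} gives the reverse inequality.
\end{proof}

This does not bound the border rank, because finite schemes in four or more variables need not be smoothable. We shall construct the points directly.

\section{Construction of the border decompositions}
\label{sec:construction}

\subsection{A difference formula on two opposite simplices}

In the variables $Y_0=b$ and $Y_i=a_i^2$, the moments \eqref{eq:L} take the factorized form $\prod_{i=0}^m(\alpha_i)_{\nu_i}$, with
\begin{equation}
\alpha=(\alpha_0,\dots,\alpha_m)=\big(1,\tfrac12,\dots,\tfrac12\big),\qquad A=\sum_{i=0}^m\alpha_i=\frac n2 .
\end{equation}
For $\beta\in\N^{m+1}$ with $|\beta|=j$, introduce the Dirichlet-multinomial weights
\begin{equation}
\pi(\beta)=\frac{j!}{(A)_j}\prod_{i=0}^m\frac{(\alpha_i)_{\beta_i}}{\beta_i!}.
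\end{equation}
For each $j\in\N$ we define two discrete measures on $\C^{m+1}$:
\begin{equation}\label{eq:Lambda}
\Lambda_j=\sum_{|\beta|=j}\pi(\beta)\,\delta_{\beta},\qquad
\Lambda_{-A-j}=\sum_{|\beta|=j}\pi(\beta)\,\delta_{-\alpha-\beta}.
\end{equation}
Since $A>0$, the two sets of labels are disjoint. In both cases the label is the value of $Y_0+\dots+Y_m$ on the support. The point of this labelling is that a single formula gives the moments of both families.

\begin{proposition}\label{prop:moments}
For every $t\in\N\cup(-A-\N)$ and every $\nu\in\N^{m+1}$,
\begin{equation}\label{eq:moments}
\int \ff{Y}{\nu}\,d\Lambda_t=\frac{(\alpha)_\nu}{(A)_{|\nu|}}\;\ff{t}{|\nu|}.
\end{equation}
\end{proposition}

\begin{proof}
This follows from the Chu--Vandermonde identity, see appendix~\ref{app:moments}.
\end{proof}

Choose integers $k,l\ge0$ with $k+l=s-1$, and consider the set of $s+1$ labels
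\begin{equation}
\mathcal T=\{0,1,\dots,k\}\cup\{-A,-A-1,\dots,-A-l\}.
\end{equation}
We take the divided difference of the measures \eqref{eq:Lambda} over $\mathcal T$:
\begin{equation}\label{eq:mu}
\mu=(A)_s\sum_{t\in\mathcal T}\frac{\Lambda_t}{\prod_{t'\in\mathcal T\setminus\{t\}}(t-t')} .
\end{equation}

\begin{corollary}\label{cor:mu}
For every $c\in\C^{m+1}$ and every $\nu\in\N^{m+1}$ with $|\nu|\le s$,
\begin{equation}\label{eq:mumoments}
\int (Y+c)^{\nu}\,d\mu=
\begin{cases}
0&\text{if }|\nu|<s,\\
(\alpha)_\nu&\text{if }|\nu|=s.
\end{cases}
\end{equation}
\end{corollary}

\begin{proof}
The divided difference over $s+1$ points vanishes on polynomials in $t$ of degree less than $s$. It takes the value $1$ on monic polynomials of degree $s$. By \eqref{eq:moments}, the integral $\int \ff{Y}{\nu}d\mu$ is thus given by the right side of \eqref{eq:mumoments}. The $\ff{Y}{\nu}$ with $|\nu|<s$ span the polynomials of degree less than $s$, so $\mu$ annihilates all of them. Finally, $(Y+c)^\nu-\ff{Y}{\nu}$ has degree less than $|\nu|$.
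\end{proof}

For odd $s$ and $k=l$, this is the homogeneous form of the Grundmann--M\"oller formula with Jacobi weights \cite{GM78,HX00}. Note that $\mu$ is supported on two simplices of sizes $k$ and $l$, both of which can be taken close to $s/2$.

\subsection{Lifting to the quadric}

We now return to the variables $a_i=\pm\sqrt{Y_i}$. A point with a vanishing coordinate has fewer square roots. We therefore use the free translation $c$ to place, for each $i\ge1$, a facet of one of the two simplices in the hyperplane $Y_i=0$.

\begin{theorem}\label{thm:decomposition}
Let $k,l\ge0$ with $k+l=s-1$, and let $0\le r\le m=n-2$. Then $q^s$ has a border decomposition \eqref{eq:limit} with at most
\begin{equation}\label{eq:N}
N(r,k,l)=[u^k]\,\frac{2^{m-r}(1+u)^{r}}{(1-u)^{n}}+[u^l]\,\frac{2^{r}(1+u)^{m-r}}{(1-u)^{n}}
\end{equation}
terms. In particular $\brk(q_n^s)\le N(r,k,l)$.
\end{theorem}

\begin{proof}
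Take $c_i=0$ for $0\le i\le r$ and $c_i=\frac12$ for $r<i\le m$. Replace each point mass $\delta_Y$ of $\mu$ by the average
\begin{equation}\label{eq:lift}
2^{-m}\sum_{\pm}\ \delta_{\left(\pm\sqrt{Y_1+c_1},\ \dots,\ \pm\sqrt{Y_m+c_m},\ Y_0\right)}
\end{equation}
over all choices of signs. Call $\omega$ the resulting discrete measure on $\C^m\times\C$.

We first check its moments. A monomial containing an odd power of some $a_i$ is annihilated by both $\omega$ and $L$. The other monomials of weight at most $2s$ are the $a^{2\nu}b^j$ with $j+|\nu|\le s$, and for them
\begin{equation}
\int a^{2\nu}b^j\,d\omega=\int Y_0^j\prod_{i=1}^m(Y_i+c_i)^{\nu_i}\,d\mu=L\big(a^{2\nu}b^j\big),
\end{equation}
by Corollary~\ref{cor:mu} and $(\alpha_0)_j=j!$. Hence Lemma~\ref{lem:criterion} applies to $\omega$.

It remains to count the points. The average \eqref{eq:lift} involves $2^e$ distinct points, where $e$ is the number of indices $i\ge1$ with $Y_i+c_i\ne0$.

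On the first simplex, $Y=\beta$ with $|\beta|\le k$. For $1\le i\le r$, the coordinate $Y_i+c_i$ vanishes exactly when $\beta_i=0$. For $i>r$ it never vanishes. In the generating function in $u^{|\beta|}$, each index $1\le i\le r$ thus contributes $(1+u)/(1-u)$, and each index $i>r$ contributes $2/(1-u)$. The index $0$ and the sum over $|\beta|\le k$ each contribute $1/(1-u)$. This gives the first term of \eqref{eq:N}.

On the second simplex, $Y=-\alpha-\beta$ with $|\beta|\le l$. Here $Y_i+c_i=-\frac12-\beta_i$ for $1\le i\le r$, and $Y_i+c_i=-\beta_i$ for $i>r$. The two groups of indices exchange their roles, which gives the second term.
\end{proof}

As an illustration, take $n=3$, $s=1$ and $r=1$. Then $\mu=\delta_{(0,0)}-\delta_{(-1,-1/2)}$, and \eqref{eq:limit} amounts to
\begin{equation}
x^2-\frac12\sum_\pm\big(x\pm\sqrt{-2}\,\varepsilon z-\varepsilon^2y\big)^2=2\varepsilon^2(xy+z^2)-\varepsilon^4y^2 .
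\end{equation}

\section{On the comparison with the catalecticant bound}
\label{sec:count}

\subsection{The case of at most four variables}

\begin{theorem}\label{thm:four}
For $n\le4$ and every $s$, one has $\brk(q_n^s)=T_{n,s}$. In particular, the $s$-th power of the $2\times2$ determinant has border rank $\binom{s+3}{3}$.
\end{theorem}

\begin{proof}
Write $(1+\tau)^n=E_n(\tau^2)+\tau\,O_n(\tau^2)$. From $T_{n,s}=[\tau^s]\,(1+\tau)^n(1-\tau^2)^{-n}$ we get
\begin{equation}
T_{n,2k}=[u^k]\,\frac{E_n(u)}{(1-u)^n},\qquad T_{n,2k+1}=[u^k]\,\frac{O_n(u)}{(1-u)^n}.
\end{equation}

For $s=2k$, take $l=k-1$ and $r=m$. Then \eqref{eq:N} is the coefficient of $u^k$ in a fraction with denominator $(1-u)^n$ and numerator $(1+u)^m+2^mu$. For $m=0,1,2$ this numerator is
\begin{equation}
1+u=E_2,\qquad 1+3u=E_3,\qquad 1+6u+u^2=E_4 .
\end{equation}

For $s=2k+1$, take $l=k$ and $r=\lceil m/2\rceil$. The numerator is now $2^{m-r}(1+u)^r+2^r(1+u)^{m-r}$. For $m=0,1,2$ it is
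\begin{equation}
2=O_2,\qquad 3+u=O_3,\qquad 4+4u=O_4 .
\end{equation}
In all cases $N(r,k,l)=T_{n,s}$, and we conclude by Proposition~\ref{prop:cat}.
\end{proof}

The case $n=2$ is classical, and the case $n=3$ is the theorem of \cite{Fla23}. For $n=4$, the equality can also be deduced from Proposition~\ref{prop:cactus} and the smoothability of Gorenstein schemes of codimension three \cite{KMR98}. That argument gives no explicit decomposition, and it does not extend to more variables.

\subsection{The case of any number of variables}

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $s\ge1$,
\begin{equation}\label{eq:expbound}
T_{n,s}\le\brk(q_n^s)\le T_{n,s}\,\exp\Big(\frac{n^3}{3s^2}\Big).
\end{equation}
In particular, for fixed $n\ge3$ and $s\to\infty$,
\begin{equation}
\brk(q_n^s)=\frac{s^{n-1}}{(n-1)!}+\frac{n\,s^{n-2}}{2\,(n-2)!}+O(s^{n-3}).
\end{equation}
\end{theorem}

\begin{proof}
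Apply Theorem~\ref{thm:decomposition} with the balanced choice
\begin{equation}\label{eq:balanced}
r=\Big\lceil\frac m2\Big\rceil,\qquad k=\Big\lceil\frac{s-1}2\Big\rceil,\qquad l=\Big\lfloor\frac{s-1}2\Big\rfloor .
\end{equation}
In appendix~\ref{app:estimate} we prove that $N(r,k,l)\le T_{n,s}\exp(7n^3/24s^2)$ for this choice. The lower bound is Proposition~\ref{prop:cat}. For fixed $n$, \eqref{eq:expbound} gives $\brk(q_n^s)=T_{n,s}+O(s^{n-3})$, and the last statement is the expansion of \eqref{eq:T}.
\end{proof}

The leading term can be read directly from \eqref{eq:N}. Each simplex contains about $(s/2)^{n-1}/(n-1)!$ points, and almost every point has $2^{n-2}$ lifts. The total is about $s^{n-1}/(n-1)!$. Sharing the vanishing facets between the two simplices is what removes the relative error of order $1/s$.

By \eqref{eq:generic}, the ratio of $\brk(q_n^s)$ to the generic rank tends to $n/2^{n-1}$. So the analogue for border rank of the conjecture in \cite{Fla24} fails for every $n\geq3$. Our result does not decide that conjecture itself, which concerns exact decompositions.

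\subsection{On the extension to small exponents}
\label{ssec:small}

The bound \eqref{eq:expbound} is weak when $s$ is small compared with $n^{3/2}$. In that range one can use powers of a single second difference. This is an elementary form of the symmetric power construction of \cite{FJM24}, and we include the proof for completeness.

\begin{proposition}\label{prop:small}
For all $n\ge2$ and $s\ge1$,
\begin{equation}
\brk(q_n^s)\le\binom{n+s}{s},\qquad \rk(q_n^s)\le\binom{n+s+1}{s}.
\end{equation}
\end{proposition}

\begin{proof}
Let $v_0,\dots,v_d\in\mathbb R^d$ be the vertices of a regular simplex centred at the origin, scaled so that $\sum_i(v_i\cdot\xi)^2=2q_d(\xi)$. Then
\begin{equation}
U(\xi)=\sum_{i=0}^d\big(e^{v_i\cdot\xi}-1\big)=q_d(\xi)+O(|\xi|^3).
\end{equation}
For $j\le s$, the power $U^j$ is a linear combination of exponentials $e^{p\cdot\xi}$. Here $p$ runs over the sums of at most $s$ vertices, a set with at most $\binom{d+s+1}{s}$ elements.

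Take first $d=n$. The part of degree $2s$ of $U^s$ is $q_n^s$, and that of $e^{p\cdot\xi}$ is $(p\cdot\xi)^{2s}/(2s)!$. This proves the bound on the rank.

Take now $d=n-1$, and let $x$ be one more variable. Put $\gamma_j=\binom sj(2s-2j)!$. As $\varepsilon\to0$, the part of degree $2s$ in $(x,\xi)$ of
\begin{equation}
e^{x}\sum_{j=0}^s\gamma_j\,\varepsilon^{-2j}\,U(\varepsilon\xi)^j
\end{equation}
tends to $\sum_j\binom sj x^{2s-2j}q_{n-1}(\xi)^j=(x^2+q_{n-1}(\xi))^s$. For each $\varepsilon\neq0$, this part is a linear combination of the powers $(x+\varepsilon\,p\cdot\xi)^{2s}$. This proves the bound on the border rank.
\end{proof}

\begin{corollary}
The estimate \eqref{eq:main} holds for all $n\ge2$ and $s\ge1$. Consequently:
\begin{itemize}
\item[i)] $\brk(q_n^s)/T_{n,s}\to1$ whenever $s/n^{3/2}\to\infty$ or $s/n\to0$;
\item[ii)] $\brk(q_n^s)\le(1+\sqrt n)\,T_{n,s}$ in all cases.
\end{itemize}
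\end{corollary}

\begin{proof}
We have $\binom{n+s}{s}=(1+s/n)\,T_{n,s}$. So \eqref{eq:main}, and with it i), follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:small}. For ii), use the factor $1+s/n$ when $s\le n^{3/2}$. Otherwise the exponential factor is at most $e^{1/3}<2$.
\end{proof}

\section{Conclusions and perspectives}

We have shown that the border rank of the powers of a quadratic form follows the catalecticant bound in every number of variables. The two agree exactly up to four variables, and up to a relative error $O(s^{-2})$ for any fixed number of variables. The decompositions are given in closed form by \eqref{eq:limit}, \eqref{eq:mu} and \eqref{eq:lift}.

The main remaining question is whether $\brk(q_n^s)=T_{n,s}$ always holds. Our construction does not give this equality in general for $n\ge5$. For instance, when $n=5$ and $s=2k$, the choice $r=3$ and $l=k-1$ has numerator $E_5(u)+u(1-u)^2$. It therefore uses $\binom{k+1}{2}$ terms more than $T_{5,2k}$. A positive answer would follow from the smoothability of the algebra $R/J$ of Proposition~\ref{prop:cactus}. A negative answer could not come from flattenings defined by vector bundles, since the lower bounds they give also apply to the cactus rank \cite{Gal17}, which equals $T_{n,s}$. A more modest goal would be to remove the factor $1+\sqrt n$ in the intermediate range between $s\approx n$ and $s\approx n^{3/2}$.

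\appendix

\section{Proof of Proposition \ref{prop:moments}}
\label{app:moments}

Comparing the coefficients of $u^j$ in $\prod_i(1-u)^{-\gamma_i}=(1-u)^{-|\gamma|}$, where $|\gamma|=\sum_i\gamma_i$, gives the Chu--Vandermonde identity
\begin{equation}\label{eq:CV}
\sum_{|\beta|=j}\frac{(\gamma)_\beta}{\beta!}=\frac{(|\gamma|)_j}{j!}.
\end{equation}
Put $p=|\nu|$.

\paragraph{a) The labels $t=j$.} The product $\ff{\beta}{\nu}$ vanishes unless $\beta=\nu+\beta'$ with $\beta'\in\N^{m+1}$. If $j<p$, both sides of \eqref{eq:moments} are therefore zero. Suppose $j\ge p$. We have
\begin{equation}
\frac{(\alpha)_\beta\,\ff{\beta}{\nu}}{\beta!}=(\alpha)_\nu\,\frac{(\alpha+\nu)_{\beta'}}{\beta'!}.
\end{equation}
Summing over $|\beta'|=j-p$ with \eqref{eq:CV}, and using $(A)_j=(A)_p(A+p)_{j-p}$, we get
\begin{equation}
\int \ff{Y}{\nu}\,d\Lambda_j=\frac{j!}{(A)_j}\,(\alpha)_\nu\,\frac{(A+p)_{j-p}}{(j-p)!}=\frac{(\alpha)_\nu}{(A)_p}\;\ff{j}{p}.
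\end{equation}

\paragraph{b) The labels $t=-A-j$.} Here we use
\begin{equation}
\ff{(-\alpha-\beta)}{\nu}=(-1)^p(\alpha+\beta)_\nu,\qquad (\alpha)_\beta\,(\alpha+\beta)_\nu=(\alpha)_\nu\,(\alpha+\nu)_\beta .
\end{equation}
Summing over $|\beta|=j$ with \eqref{eq:CV} gives
\begin{equation}
\int \ff{Y}{\nu}\,d\Lambda_{-A-j}=(-1)^p(\alpha)_\nu\,\frac{(A+p)_j}{(A)_j}=\frac{(\alpha)_\nu}{(A)_p}\,(-1)^p(A+j)_p .
\end{equation}
Since $(-1)^p(A+j)_p=\ff{(-A-j)}{p}$, the proof is complete.

\section{The estimate used in Theorem \ref{thm:main}}
\label{app:estimate}

Let $r,k,l$ be as in \eqref{eq:balanced}, and set
\begin{equation}
S=s+\frac n2,\qquad \lambda=\frac{2(n-1)}{S}.
\end{equation}
We compare both $N(r,k,l)$ and $T_{n,s}$ with $S^{n-1}/(n-1)!$.

\paragraph{a) Upper bound for $N(r,k,l)$.} For an integer $p\ge0$, the inequality of arithmetic and geometric means and the inequality $1+x\le e^x$ give
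\begin{equation}
(n-1)!\,[u^p](1-u)^{-n}=\prod_{i=1}^{n-1}(p+i)\le\Big(p+\frac n2\Big)^{n-1}\le\Big(\frac S2\Big)^{n-1}e^{\lambda(p+n/2-S/2)} .
\end{equation}
For $p<0$ the coefficient is zero, so the final bound holds for all integers $p$. We insert it in \eqref{eq:N} and use $1+e^{-\lambda}=2e^{-\lambda/2}\cosh(\lambda/2)$. This gives
\begin{equation}
N(r,k,l)\le\frac{S^{n-1}}{2\,(n-1)!}\Big(e^{\lambda\theta}\cosh^{r}(\lambda/2)+e^{\lambda\theta'}\cosh^{m-r}(\lambda/2)\Big),
\end{equation}
where
\begin{equation}
\theta=k-\frac r2+\frac{n-S}2,\qquad \theta'=l-\frac{m-r}2+\frac{n-S}2 .
\end{equation}
From $k+l=s-1$ and $m=n-2$ we get $\theta+\theta'=0$. Moreover $\theta-\theta'=(k-l)-(2r-m)/2$, and both $k-l$ and $2r-m$ belong to $\{0,1\}$. Hence $|\theta|\le\frac12$.

We also have $m-r\le r$, $r+1\le(n+1)/2$ and $\cosh(\lambda/2)\le e^{\lambda^2/8}$. Therefore
\begin{equation}\label{eq:Nbound}
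N(r,k,l)\le\frac{S^{n-1}}{(n-1)!}\,\cosh^{r+1}(\lambda/2)\le\frac{S^{n-1}}{(n-1)!}\,\exp\Big(\frac{n^3}{4s^2}\Big).
\end{equation}

\paragraph{b) Lower bound for $T_{n,s}$.} The numbers $\delta_i=i-n/2$, for $1\le i\le n-1$, are symmetric about the origin. So
\begin{equation}
(n-1)!\,T_{n,s}=\prod_{i=1}^{n-1}(S+\delta_i)=S^{n-1}\prod_{i=1}^{n-1}\Big(1-\frac{\delta_i^2}{S^2}\Big)^{1/2}.
\end{equation}
We now use $\log(1-x)\ge-x/(1-x)$ for $0\le x<1$, together with
\begin{equation}
S^2-\delta_i^2\ge s^2,\qquad \sum_{i=1}^{n-1}\delta_i^2=\frac{n(n-1)(n-2)}{12}.
\end{equation}
This yields
\begin{equation}\label{eq:Tbound}
T_{n,s}\ge\frac{S^{n-1}}{(n-1)!}\,\exp\Big(-\frac{n^3}{24s^2}\Big).
\end{equation}
Dividing \eqref{eq:Nbound} by \eqref{eq:Tbound} gives $N(r,k,l)\le T_{n,s}\exp(7n^3/24s^2)$, as claimed.

\end{document}
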